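\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\title{Distributed $k$-Path Detection in $k^{O(\log k)}$ Rounds\\ using Linkage Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that decides whether an undirected network contains a path on $k$ vertices in $k^{O(\log k)}$ rounds of the broadcast \congest{} model, independently of the size of the network. The best previous bound of this kind was $O(k2^k)$, due to Korhonen and Rybicki [OPODIS'17].

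The algorithm rests on a sparsification theorem. Suppose that a set of vertices spans no $k$-vertex path and has at most $k$ outside neighbors. Then all but $k^{O(\log k)}$ of its vertices can be deleted so that every system of disjoint paths through the set can still be routed, with the same ends and with no path getting shorter.

The $O(k2^k)$ bound holds for every tree on $k$ vertices, and we show that in this generality it is optimal up to the base of the exponential: there are $k$-vertex trees whose detection takes $\Omega(2^{k/8}/k^{5/2})$ rounds, even with randomization. Detecting a colorful $k$-vertex path takes $\Omega(2^k/k^{3/2})$ rounds. Both lower bounds are unconditional.
\end{abstract}

\section{Introduction}

In distributed subgraph detection, the vertices of a network $G$ must find out whether $G$ contains a copy of a given pattern. The problem is usually studied in the \congest{} model, where each edge of an $n$-vertex network carries $O(\log n)$ bits per round and local computation is free. A copy of a connected $k$-vertex pattern lies within distance $k$ of any of its vertices. The round complexity therefore measures how far the relevant information about a neighborhood can be compressed. See~\cite{survey} for a survey.

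For many patterns the answer grows with the network. For instance, detecting a cycle of any fixed length at least four takes $n^{\Omega(1)}$ rounds~\cite{DKO,KR}. Trees behave differently. In 2017, several groups showed that a $k$-vertex tree can be detected in a number of rounds that depends only on $k$~\cite{three-notes,KR}. The best bound, due to Korhonen and Rybicki~\cite{KR}, is $O(k2^k)$.

The most basic case is \textsc{$k$-Path}, where the pattern is a path on $k$ vertices. To our knowledge, $O(k2^k)$ has remained the best $n$-independent bound in this case too. It exceeds $n$ as soon as $k\ge \log_2 n$. Since local computation is free, the \textsf{NP}-hardness of finding long paths does not explain this growth.

\begin{question}\label{q:path}
Does \textsc{$k$-Path} require a number of \congest{} rounds that is exponential in $k$?
\end{question}

The known algorithms adapt two sequential techniques, color coding~\cite{AYZ} and representative families~\cite{Monien}. Both keep track of which vertices or colors a partial copy has used, and both apply to all trees as readily as to paths. This raises a second question.

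\begin{question}\label{q:tree}
Is an exponential number of rounds necessary for general $k$-vertex trees?
\end{question}

\subsection{Our results}

The two questions have opposite answers. Our main theorem answers Question~\ref{q:path} in the negative.

\begin{theorem}\label{thm:main}
\textsc{$k$-Path} in undirected networks can be solved deterministically in $k^{O(\log k)}$ rounds of the broadcast \congest{} model.
\end{theorem}

Thus $n^{o(1)}$ rounds suffice for all $k=2^{o(\sqrt{\log n})}$, whereas the previous bound gives this only for $k=o(\log n)$. The improvement is asymptotic: we do not optimize the constant in the exponent, and the vertices use exhaustive local computation, as the model permits. We do not prove a bound polynomial in $k$.

Theorem~\ref{thm:main} follows from a graph-theoretic statement, Theorem~\ref{thm:sparsifier}. Informally, a part of a graph that contains no $k$-vertex path and has at most $k$ outside neighbors needs only $k^{O(\log k)}$ of its vertices to serve all systems of disjoint paths that cross it. The method also has the following consequences.

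\begin{corollary}\label{cor:forest}
Every disjoint union of paths with $k$ vertices in total can be detected deterministically in $k^{O(\log k)}$ rounds of broadcast \congest{}.
\end{corollary}

\begin{corollary}\label{cor:pls}
The property of having no path on $k$ vertices has a proof labeling scheme with labels of $k^{O(\log k)}\log n$ bits.
\end{corollary}

Our second result answers Question~\ref{q:tree} in the affirmative. Together with~\cite{KR}, it shows that the worst-case round complexity of tree detection is $2^{\Theta(k)}$.

\begin{theorem}\label{thm:tree}
For every $p\ge3$ there is a tree $T$ on $k=16p+3$ vertices such that every randomized \congest{} algorithm for detecting $T$ needs $\Omega(2^{k/8}/k^{5/2})$ rounds. The hard networks have diameter at most $6$ and $n=2^{\Theta(k)}$ vertices, and in terms of $n$ the bound is $\Omega(n/\log^2 n)$.
\end{theorem}

Finally, Theorem~\ref{thm:main} cannot be obtained by speeding up the subproblem that color coding produces. In \textsc{Colorful $k$-Path}, every vertex is given one of $k$ colors, and we ask for a path that uses every color exactly once.

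\begin{proposition}\label{prop:colorful}
For even $k\ge4$, every randomized \congest{} algorithm for \textsc{Colorful $k$-Path} needs $\Omega(2^k/k^{3/2})$ rounds, even if the network is a tree.
\end{proposition}

\subsection{Comparison with related work}

\paragraph*{Distributed path and tree detection}
The algorithm of~\cite{KR} grows paths one edge at a time. Each vertex forwards a representative subfamily of the vertex sets of the paths that end at it. For arbitrary set families, such a subfamily can need $\binom{k}{\lfloor k/2\rfloor}$ members. Our vertices forward a small subgraph, which may contain exponentially many paths. As for lower bounds, Hamiltonian path needs $\widetilde\Omega(n^2)$ rounds~\cite{hardness}, so no $n$-independent bound for \textsc{$k$-Path} can be better than quadratic in $k$, up to logarithmic factors. Induced paths are much harder: their detection takes $n^{\Omega(1)}$ rounds already for some constant $k$~\cite{Miyamoto}.

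\paragraph*{Bounded treedepth}
Depth-first search finds either a long path or a shallow elimination tree, a fact long used in sequential algorithms~\cite{Bodlaender}. Fomin, Fraigniaud, Montealegre, Rapaport and Todinca~\cite{FFMRT} construct such a tree in \congest{} and use it to decide any fixed MSO property in constantly many rounds on graphs of constant treedepth. The first stage of our algorithm is essentially their construction. Feuilloley, Bousquet and Pierron~\cite{FBP} prune an elimination tree to a kernel in order to certify MSO properties, including the absence of a fixed path, with $O(\log n)$ bits. These papers treat the parameter as a constant, while our subject is the dependence on it.

\paragraph*{Sequential preprocessing for long paths}
Our proof uses several ideas from kernelization. Reserving a few good components for every pair of terminals appears in the work of Bodlaender, Jansen and Kratsch~\cite{BJK}. Keeping one linkage for each way of crossing a small separator is the reduction rule of Jansen, Pilipczuk and Wrochna~\cite{JPW}, who also handle a large set of additional terminals. Lemma~\ref{lem:thin} combines these two rules. Jansen~\cite{Jansen} applies reduction rules along the Tutte decomposition, as we do in Lemma~\ref{lem:blocks}.

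The Turing kernels of~\cite{Jansen,JPW} concern restricted classes, such as planar graphs, where large $3$-connected graphs have polynomially long cycles. This fails in general, as $K_{3,n}$ shows. The step we add is an induction that finds a long cycle in any sufficiently large graph from which no vertex can be removed without loss. Subexponential sequential algorithms for undirected paths have also appeared recently~\cite{afterETH}. They concern running time, and we do not use them.

\section{Preliminaries}

\subsection{Notation}

Graphs are finite, simple and undirected, and $[p]=\{1,\dots,p\}$. A \emph{$k$-path} is a path on $k$ distinct vertices, not necessarily induced. For a vertex set $U$ of a graph $H$, we write $H[U]$ for the induced subgraph and $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$. We assume $k\ge4$, since shorter paths can be detected from vertex degrees.

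\subsection{The \congest{} model}

The network is a connected graph $G$ on $n$ vertices with distinct $O(\log n)$-bit identifiers. In each synchronous round, a vertex performs arbitrary local computation and sends $O(\log n)$ bits to each neighbor. In \emph{broadcast} \congest{} it must send the same message to all neighbors.

An algorithm \emph{detects} a pattern if some vertex reports a copy when $G$ contains one, and no vertex does otherwise. A randomized algorithm must be correct with probability at least $2/3$.

In a \emph{proof labeling scheme}, each vertex sees its identifier, its label and the labels of its neighbors, and accepts or rejects. A labeling that all vertices accept must exist if and only if the graph has the property in question.

\subsection{Linkages and redundant vertices}

Fix a graph $H$ and a set $U\subseteq V(H)$.

\begin{definition}[Linkage]
A \emph{$U$-segment} is a path on at least three vertices whose two ends lie outside $U$ and whose interior lies in $U$. A \emph{$U$-linkage} is a set of $U$-segments with pairwise disjoint interiors, such that no vertex is an end of more than two of them.
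\end{definition}

All ends lie in $N(U)$, so a $U$-linkage has at most $|N(U)|$ segments.

\begin{definition}[Redundant vertex]
A $U$-linkage $\cQ$ \emph{dominates} a $U$-linkage $\cP$ if there is a bijection from $\cP$ to $\cQ$ that takes each segment to one with the same ends and at least as many vertices. A vertex $v\in U$ is \emph{redundant in $U$} if every $U$-linkage is dominated by a $U$-linkage that avoids $v$. The set $U$ is \emph{reduced} if it has no redundant vertex.
\end{definition}

Domination is transitive. Redundancy in $U$ depends only on the edges that have an end in $U$.

For $A\subseteq U$ and a $U$-linkage $\cP$, let $\cP|_A$ be the set of all subpaths of members of $\cP$ that are $A$-segments. Their interiors are the maximal runs of vertices of $A$ along the paths of $\cP$, so they are disjoint. Every vertex has degree at most two in the union of $\cP$. Hence $\cP|_A$ is an $A$-linkage.

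\begin{lemma}[Replacement]\label{lem:replace}
Let $A\subseteq U$, let $\cP$ be a $U$-linkage, and let $\cQ$ be an $A$-linkage that dominates $\cP|_A$. Then $\cP$ is dominated by a $U$-linkage whose vertices in $A$ are exactly the interior vertices of $\cQ$. Consequently, a vertex that is redundant in $A$ is redundant in $U$, and every subset of a reduced set is reduced.
\end{lemma}

\begin{proof}
Substitute for each segment of $\cP|_A$ its image in $\cQ$. Along each path of $\cP$, the sequence of vertices outside $A$ does not change. The new interiors lie in $A$ and are pairwise disjoint. The result is therefore a $U$-linkage with the same ends as $\cP$, and no path has become shorter.
\end{proof}

\subsection{Two classical theorems}

A \emph{tree decomposition} of a graph assigns a \emph{bag} $\beta(t)$ of vertices to each node $t$ of a tree. Every edge must lie in a bag, and the nodes whose bags contain any given vertex must form a nonempty subtree. For each tree edge, the intersection of its two bags separates the vertices occurring on one side from those occurring on the other. We use Tutte's decomposition into $3$-connected parts in the following form.

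\begin{theorem}[Tutte~\cite{Tutte}; see~\cite{Jansen} for arbitrary graphs]\label{thm:tutte}
Every graph has a tree decomposition in which adjacent bags share at most two vertices, and every bag with at least four vertices is the set of branch vertices of a subgraph that is a subdivision of a $3$-connected graph.
\end{theorem}

This form follows from the usual one by decomposing each block and splitting every cycle torso into triangles. The lower bounds use set disjointness.

\begin{theorem}[\cite{KS,Razborov}]\label{thm:disj}
Suppose that Alice and Bob each hold a subset of a universe of size $M$. Deciding whether the two subsets intersect, with success probability $2/3$, requires $\Omega(M)$ bits of communication, even with shared randomness.
\end{theorem}

\section{Overview of our techniques}

\subsection{The algorithm}

In $O(k^2)$ rounds, the network either discovers that a $k$-path exists or builds a depth-first search tree of depth less than $k$. Every subtree then has fewer than $k$ outside neighbors. We work from the leaves upward. A vertex collects the surviving parts of its children's subtrees, deletes redundant vertices for as long as it can, and sends the rest to its parent. Correctness follows from Lemma~\ref{lem:replace}. The work lies in bounding the size of a reduced set.

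Two reduction rules do most of this work. The first concerns segments that join two outside neighbors through a single piece of the set. Such a segment can be moved to an unused piece that offers one at least as long, so only polynomially many pieces are needed for this purpose. Any other piece is visited only by paths that use one of its neighbors inside the set.

The second rule applies when such a piece has at most four neighbors inside the set. It is then crossed at most eight times, there are only polynomially many ways to cross it, and one linkage for each way is enough. Together with Theorem~\ref{thm:tutte}, the two rules show that a large reduced set has at least one, and at most polynomially many, large $3$-connected parts.

One large $3$-connected part need not contain a long cycle. However, every subset of a reduced set is reduced, so the same conclusion holds at every scale. We split the set into polynomially many pieces and inductively find a long cycle in a large $3$-connected part of each. Two of these parts lie in the same $3$-connected part of the whole set. Their cycles are then joined by three disjoint paths and can be merged into a cycle that is longer by a factor of $4/3$. Each step costs a factor $k^{O(1)}$ in size, and after $O(\log k)$ steps the cycle contains a $k$-path.

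\subsection{The lower bounds}

A path uses only two edges at each vertex, which is why pairs of outside neighbors suffice in the first rule. A vertex of high degree in a tree pattern can instead claim a whole set of neighbors at once. We use this to let Alice and Bob each offer exponentially many subsets of $[2p]$ across a cut of $O(p)$ edges. Unintended copies are excluded by making the network bipartite, with one side exactly as large as a color class of the tree.

\section{Sparsifying a graph with no long path}\label{sec:sparsifier}

\begin{theorem}\label{thm:sparsifier}
There is an explicit function $f(k)=k^{O(\log k)}$ with the following property. If $U$ is a reduced set in a graph $H$, with $|N(U)|\le k$, and $H[U]$ has no $k$-path, then $|U|<f(k)$.
\end{theorem}

Throughout this section $H$ is fixed, and we set
\[
m=4k^4,\qquad K=8k\,(5k^3)^8,\qquad N_j=2m(K+4)^3\cdot(8km)^j\quad(j\ge0).
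\]
We prove the theorem with $f(k)=N_J$, where $J=\lceil\log_{4/3}k\rceil$. Since $m$ and $K$ are polynomial in $k$, this is $k^{O(\log k)}$.

The induction passes to subsets with slightly more neighbors. Call a set $W$ \emph{tame} if it is reduced, $|N(W)|\le 2k$, and $H[W]$ has no $k$-path.

\subsection{Pieces behind small separators}

A set $A\subseteq W$ is \emph{thin in $W$} if $|N(A)\cap W|\le4$. It may have any number of neighbors in $N(W)$.

\begin{lemma}\label{lem:thin}
A tame set $W$ does not contain $m$ pairwise disjoint thin sets that each have at least $K$ vertices.
\end{lemma}

\begin{proof}
Suppose that $A_1,\dots,A_m$ are such sets. A $W$-linkage has at most $2k$ segments, each with fewer than $k$ interior vertices. It therefore meets fewer than $2k^2$ of the sets $A_i$.

For each pair of distinct vertices $x,y\in N(W)$, consider the sets $A_i$ for which some $A_i$-segment has ends $x$ and $y$. Rank them by the length of their longest such segment, longest first, breaking ties arbitrarily. \emph{Reserve} the first $2k^2$ of them, or all of them if there are fewer. There are fewer than $2k^2$ pairs, so fewer than $m$ sets are reserved in total. Let $A$ be one of the $A_i$ that is not reserved for any pair. We find a vertex of $A$ that is redundant in $W$.

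\emph{Step 1: every $W$-linkage is dominated by a $W$-linkage $\cP$ such that $\cP|_A$ has at most eight segments.}
Suppose that a linkage has a segment $P$ whose whole interior lies in $A$, and let $x,y$ be its ends. Since $A$ was not reserved, $2k^2$ other sets were reserved for this pair. Each of them contains the interior of an $x$--$y$ segment at least as long as $P$, and one of them is disjoint from the linkage. Replace $P$ by the segment through that set. Repeating this gives a dominating linkage $\cP$ in which no segment has its whole interior in $A$.

Every segment of $\cP|_A$ now has an end in $W$, and hence in $N(A)\cap W$. There are at most four such vertices, and each is an end of at most two segments. This completes Step~1.

\emph{Step 2: keeping one linkage of each type.}
The \emph{type} of an $A$-linkage is the multiset that records, for each segment, its pair of ends and its number of interior vertices. Linkages of the same type dominate each other. We have $|N(A)|\le 2k+4\le3k$, so there are at most $\binom{3k}{2}(k-1)\le 5k^3-1$ possible records for one segment. Hence there are at most $(5k^3)^8$ types with at most eight segments.

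For each such type that occurs, fix one $A$-linkage of that type. Together the fixed linkages use fewer than $8k(5k^3)^8=K$ vertices of $A$, so they all avoid some vertex $v\in A$.

Now take any $W$-linkage. Dominate it by $\cP$ as in Step~1, and apply Lemma~\ref{lem:replace} with the fixed linkage of the same type as $\cP|_A$. The result is a dominating $W$-linkage that avoids $v$. Thus $v$ is redundant in $W$, a contradiction.
\end{proof}

\subsection{Large 3-connected parts}

A set $B\subseteq W$ is \emph{inseparable in $W$} if, for every $S\subseteq W$ with $|S|\le2$, all vertices of $B\setminus S$ lie in one component of $H[W]-S$. It is \emph{large} if $|B|\ge K+4$. A set that is inseparable in $W$ is inseparable in every superset of $W$.

\begin{lemma}\label{lem:blocks}
Let $W$ be tame.
\begin{enumerate}
\item[(a)] Among any $2m$ large inseparable sets in $W$, some two are contained in a common inseparable set.
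\item[(b)] If $|W|\ge N_0$, then there are a large inseparable set $B$ in $W$ and a cycle of $H[W]$ that contains at least three vertices of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:tutte} to $H[W]$ and root the decomposition tree. In a subdivision of a $3$-connected graph, any two branch vertices are joined by three internally disjoint paths, and some cycle passes through three branch vertices. Thus every bag with at least four vertices is inseparable and has three vertices on a common cycle.

We first limit the number of children. For each original node $t$, group its children according to the intersection $\sigma$ of their bag with $\beta(t)$. Attach each group to $t$ through a binary tree of new nodes with bag $\sigma$. The properties in Theorem~\ref{thm:tutte} still hold, because $|\sigma|\le2$. Now every node whose bag is not large has at most $(K+4)^2$ children.

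For a node $t$, let $\sigma(t)$ be the intersection of $\beta(t)$ with the bag of its parent, with $\sigma(t)=\emptyset$ at the root. The sets $\beta(t)\setminus\sigma(t)$ partition $W$. Let $V_t$ be the union of these sets over $t$ and its descendants. The separation property of tree decompositions gives
\begin{equation}\label{eq:sep}
N(V_t)\cap W\subseteq\sigma(t).
\end{equation}
Process the nodes from the leaves upward. At node $t$, put
\[
R_t=\bigl(\beta(t)\setminus\sigma(t)\bigr)\cup\bigcup_{c\text{ an unmarked child of }t}R_c,
\]
and \emph{mark} $t$ if $|R_t|\ge K+2$. The sets $R_t$ of the marked nodes are pairwise disjoint, and they cover all but at most $K+1$ vertices of $W$. Every node with a large bag is marked.

\begin{claim*}
Fewer than $2m$ nodes are marked.
\end{claim*}

\noindent\emph{Proof of claim.}
The marked nodes form a rooted forest, in which the parent of a node is its nearest marked proper ancestor. At least half the nodes of a rooted forest have at most one child. For each such marked node $t$, we find a thin set $A_t\subseteq R_t$ with at least $K$ vertices. The claim then follows from Lemma~\ref{lem:thin}.

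If $t$ has no child in the forest, then $R_t=V_t$, and by~\eqref{eq:sep} we can take $A_t=R_t$. If $t$ has exactly one child $t'$, then $R_t=V_t\setminus V_{t'}$, and we take $A_t=R_t\setminus\sigma(t')$. By~\eqref{eq:sep} for $t'$, no vertex of $A_t$ has a neighbor in $V_{t'}$. By~\eqref{eq:sep} for $t$, it follows that $N(A_t)\cap W\subseteq\sigma(t)\cup\sigma(t')$. So $A_t$ is thin, and $|A_t|\ge K$.\hfill$\blacksquare$

\medskip
For (a), any two vertices of an inseparable set share a bag. Otherwise their subtrees would be disjoint, and a tree edge between these subtrees would give a set of at most two other vertices that separates them. Pairwise intersecting subtrees of a tree have a common node, so each large inseparable set lies in one bag. That bag is large, and therefore its node is marked. By the claim, two of the $2m$ sets lie in the same large bag, which is inseparable.

For (b), it suffices to find a large bag. If there is none, then every node satisfies
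\[
|R_t|\le(K+3)+(K+4)^2(K+1)\le(K+4)^3 .
\]
The claim then gives $|W|\le(2m-1)(K+4)^3+K+1<N_0$, a contradiction.
\end{proof}

\subsection{Growing a long cycle}

Let $U$ be as in Theorem~\ref{thm:sparsifier}, and fix a depth-first search forest of $H[U]$. Each root-to-leaf path has fewer than $k$ vertices, and each edge of $H[U]$ joins a vertex to one of its ancestors.

A \emph{bundle} is the union of the full subtrees rooted at some set of siblings, where the roots of the forest also count as siblings. In particular, $U$ is a bundle. Every neighbor of a bundle lies in $N(U)$ or is a common ancestor of these siblings. By Lemma~\ref{lem:replace}, \emph{every bundle is therefore tame}.

We need two elementary lemmas. The second is a standard averaging argument.

\begin{lemma}\label{lem:split}
Let $q,s\ge1$ be integers. A bundle with at least $4kqs$ vertices contains $q$ pairwise disjoint bundles that each have at least $s$ vertices.
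\end{lemma}

\begin{lemma}\label{lem:merge}
Let $B$ be inseparable in $W$. Let $C_1,C_2$ be vertex-disjoint cycles of $H[W]$ that each contain at least $\ell\ge3$ vertices of $B$. Then some cycle of $H[W]$ contains at least $4\ell/3$ vertices of $B$.
\end{lemma}

We first derive the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:sparsifier}]
We prove the following statement by induction on $j\ge0$.
\begin{quote}
For every bundle $W$ with $|W|\ge N_j$, there are a large inseparable set $B$ in $W$ and a cycle of $H[W]$ that contains at least $3(4/3)^j$ vertices of $B$.
\end{quote}
The case $j=0$ is Lemma~\ref{lem:blocks}(b).

Suppose that $|W|\ge N_{j+1}=4k\cdot 2m\cdot N_j$. By Lemma~\ref{lem:split}, $W$ contains disjoint bundles $W_1,\dots,W_{2m}$ with at least $N_j$ vertices each. By induction, each $W_i$ has a large inseparable set $B_i$ and a cycle $C_i$ that contains at least $3(4/3)^j$ vertices of $B_i$.

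The sets $B_i$ are also inseparable in $W$. By Lemma~\ref{lem:blocks}(a), two of them lie in a common set $B$ that is inseparable in $W$, and this set is large. The two corresponding cycles are vertex-disjoint. Lemma~\ref{lem:merge} gives a cycle of $H[W]$ with at least $3(4/3)^{j+1}$ vertices of $B$, which completes the induction.

If $|U|\ge N_J$, then $H[U]$ has a cycle with at least $3(4/3)^J\ge k$ vertices, and hence a $k$-path. Therefore $|U|<N_J=f(k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Call a vertex of the bundle \emph{heavy} if its subtree has at least $s$ vertices. If there are $q$ heavy vertices with no heavy child, take their subtrees. Otherwise there are fewer than $qk$ heavy vertices, since each one lies on the path from a root to a heavy vertex with no heavy child.

The remaining vertices are partitioned into maximal full subtrees with fewer than $s$ vertices each. The root of such a subtree is either a top vertex of the bundle or a child of a heavy vertex. These roots therefore fall into at most $qk$ classes of siblings. Within each class, greedily group the subtrees into bundles with at least $s$ and fewer than $2s$ vertices, leaving fewer than $s$ vertices ungrouped. If fewer than $q$ groups were formed in total, the bundle would have fewer than $qk+qks+2qs\le4kqs$ vertices.
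\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
After any two vertices are deleted, each cycle still has a vertex of $B$, and these vertices lie in one component. By Menger's theorem, $H[W]$ has three vertex-disjoint paths $Q_1,Q_2,Q_3$ from $C_1$ to $C_2$ that meet the cycles only in their ends.

For $i\in[3]$, form a cycle $D_i$ as follows. Take the two paths other than $Q_i$. On each of $C_1$ and $C_2$, take the arc between their ends that contains the end of $Q_i$. Every vertex of $C_1\cup C_2$ lies on at least two of $D_1,D_2,D_3$. Hence $\sum_i|V(D_i)\cap B|\ge4\ell$, and one of the three cycles is as required.
\end{proof}

\section{The distributed algorithm}\label{sec:algorithm}

We now prove Theorem~\ref{thm:main}. The algorithm follows a fixed schedule that depends only on $k$. A single report determines the answer, so we only need to analyze the execution up to the first report.

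\subsection{Computing an elimination tree}

\begin{lemma}[cf.~\cite{FFMRT}]\label{lem:dfs}
There is a deterministic $O(k^2)$-round broadcast algorithm with one of two outcomes. Either some vertex reports and $G$ has a $k$-path, or the algorithm builds a rooted spanning tree with at most $k-1$ levels such that every edge of $G$ joins a vertex to an ancestor. In the latter case, each vertex knows its own level and the identifiers and levels of its neighbors.
\end{lemma}

\begin{proof}
Initially all vertices are \emph{active}. In phase $i=1,\dots,k-1$, an active vertex is a \emph{candidate} if $i=1$ or if it has a neighbor that was selected in phase $i-1$. The active vertices flood the smallest candidate identifier among themselves for $k$ rounds, and then compare results with their active neighbors. An active vertex reports if it holds no identifier or if it sees a disagreement. A candidate that holds its own identifier is \emph{selected}: it takes level $i$, announces this, and becomes inactive. After phase $k-1$, every vertex that is still active reports.

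We maintain the following invariant. Before phase $i$, for each component $C$ of the active subgraph, there is a path $v_1,\dots,v_{i-1}$ from the root of the tree built so far that contains $N(C)$. Here $v_j$ has level $j$, and $v_{i-1}\in N(C)$ if $i>1$.

In particular, $C$ has a candidate. If a vertex of $C$ reports in phase $i$, then the smallest candidate identifier in $C$ failed to reach all of $C$ in $k$ rounds, so $C$ contains a $k$-path. Otherwise all vertices of $C$ hold the same identifier, and exactly one vertex $v_i\in C$ is selected. For $i>1$ it is adjacent to $v_{i-1}$, which becomes its parent. Every component of $C-v_i$ is adjacent to $v_i$ and has all its neighbors among $v_1,\dots,v_i$. This proves the invariant.

If an active component remains at the end, then $v_1,\dots,v_{k-1}$ extends into it, so $G$ has a $k$-path. Otherwise the tree is spanning. The ends of an edge are selected in different phases, and by the invariant the earlier one is an ancestor of the later one.
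\end{proof}

The children of a vertex are exactly its neighbors on the next level, and its adjacent ancestors are exactly its neighbors on earlier levels.

\subsection{Sending reduced subtrees}

Add to $G$ two virtual vertices $s$ and $t$, each adjacent to every vertex of $G$. They take no part in the communication. The algorithm deletes vertices from this augmented graph, and we write $H$ for what currently remains. Deletion is only bookkeeping, and deleted vertices still carry out their part of the protocol.

The \emph{record} of a vertex consists of its identifier and those of its adjacent ancestors. It can be sent in $k$ messages. We process levels $k-1,k-2,\dots,1$ in turn, allowing $kf(k)$ rounds for each. A vertex $v$ on the current level acts as follows.
\begin{enumerate}
\item It has received from each child $c$ the records of a set $W_c$. It sets $U_v=\{v\}\cup\bigcup_cW_c$.
\item If $G[U_v]$ has a $k$-path, it reports and stops.
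\item Otherwise it sets $W_v=U_v$. While some vertex is redundant in $W_v$ in the graph $H$, it deletes one such vertex from $W_v$ and from $H$.
\item It broadcasts the records of the vertices in $W_v$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Lemma~\ref{lem:dfs}, followed by the procedure above.

\emph{The steps are local.}
By induction, $U_v$ is the set of surviving vertices in the subtree of $v$. Every edge of $G$ is listed in the record of its lower end, and the lower end of a surviving edge that touches $U_v$ lies in $U_v$. So $v$ knows all edges of $H$ that have an end in $U_v$, and it can perform Steps~2 and~3 by exhaustive search. For different vertices $v$ on one level, the sets $U_v$ are disjoint and have no edges between them. Their simultaneous deletions therefore have the same effect as deletions made one after another.

\emph{The messages fit the schedule.}
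The neighbors of $W_v$ in $H$ are among $s$, $t$ and the at most $k-2$ proper ancestors of $v$. After Step~3, the set $W_v$ is reduced and spans no $k$-path. Theorem~\ref{thm:sparsifier} gives $|W_v|<f(k)$, so Step~4 takes at most $kf(k)$ rounds. The total number of rounds is $O(k^2f(k))=k^{O(\log k)}$.

\emph{The answer is correct.}
Any report in Step~2 is witnessed by a $k$-path of $G$. Conversely, suppose that $G$ has a $k$-path, and let $U=V(H)\setminus\{s,t\}$. The graph $H[U]$ has a $k$-path if and only if there is a $U$-segment with ends $s,t$ and at least $k$ interior vertices. By Lemma~\ref{lem:replace}, every deleted vertex is redundant in $U$ at the time of its deletion, so such a segment always survives. If no vertex reports earlier, then $U_v=U$ when the root $v$ is processed, and the root reports.
\end{proof}

\subsection{Linear forests and certification}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
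Let the pattern consist of paths with $k_1,\dots,k_r$ vertices. A $k$-path contains the pattern, so all reports above remain valid. Use $2r$ virtual vertices $s_1,t_1,\dots,s_r,t_r$. The surviving real vertices contain the pattern exactly when they carry a linkage whose $i$th segment joins $s_i$ to $t_i$ and has at least $k_i$ interior vertices. Deleting redundant vertices preserves this. Each $W_v$ now has at most $3k$ neighbors, so $|W_v|<f(3k)$, and we adjust the schedule accordingly. The root tests for the pattern in Step~2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pls}]
Label each vertex with the sequence of messages it broadcasts in the algorithm of Theorem~\ref{thm:main}. A vertex simulates its own execution from its neighbors' labels. It accepts if the messages it would send match its label and it would not report. By induction on the rounds, any labeling accepted by all vertices is the transcript of the real execution. Thus an accepted labeling exists exactly when $G$ has no $k$-path.
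\end{proof}

\section{Lower bounds}\label{sec:lower}

Both proofs use the standard simulation of a network by two parties, as in~\cite{DKO}. Suppose that the vertices are split between Alice and Bob by a fixed cut of $c$ edges, and that each side depends only on its owner's input. The players can then simulate an $R$-round algorithm, and learn whether any vertex reports, with $O(Rc\log n)+1$ bits. If the answer decides set disjointness on a universe of size $M$, Theorem~\ref{thm:disj} gives
\begin{equation}\label{eq:cut}
R=\Omega\!\left(\frac{M}{c\log n}\right).
\end{equation}

\subsection{General trees}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
\emph{The tree.}
Start with three disjoint stars, with centers $x,y,z$ and with $p$, $p$ and $2p$ leaves respectively. Call these $4p$ leaves \emph{hubs}. Join $z$ to one hub of $x$ and to one hub of $y$. Attach two new leaves to every hub. Finally, attach to each hub of $x$ or $y$ a path of two new vertices, and call its far end a \emph{tip}.

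The resulting tree $T$ has $16p+3$ vertices. One of its color classes consists of the $4p$ hubs and the $2p$ tips, and the other has $10p+3$ vertices. Every hub has degree at least three. The degrees of $x,y,z$ are $p$, $p$ and $2p+2$.

\emph{The network.}
Let $\cS$ be the family of $p$-element subsets of $[2p]$ that contain $1$, and let $M=|\cS|=\frac12\binom{2p}{p}$. Alice holds $\cA\subseteq\cS$ and Bob holds $\cB\subseteq\cS$. The network is bipartite. Its \emph{black} vertices are $a_i,b_i,c_i$ for $i\in[2p]$. Its \emph{white} vertices are the following.
\begin{itemize}
\item A vertex $z^*$ adjacent to every $a_i$ and every $b_i$.
\item For each $i$, a vertex $a_i'$ adjacent to $a_i$ and $c_i$, and a vertex $b_i'$ adjacent to $b_i$ and $c_i$.
\item Two leaves at each $a_i$ and two leaves at each $b_i$.
\item For each $S\in\cS$, a vertex $x_S$. It is adjacent to $\{a_i:i\in S\}$ if $S\in\cA$, and only to $a_1$ otherwise.
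\item For each $S\in\cS$, a vertex $y_S$. It is adjacent to $\{b_i:i\notin S\}$ if $S\in\cB$, and only to $b_1$ otherwise.
\end{itemize}
There are $n=2M+18p+1$ vertices, all within distance three of $z^*$.

\emph{A common set gives a copy of $T$.}
Let $S\in\cA\cap\cB$. Map $x,y,z$ to $x_S,y_S,z^*$. The hubs of $x$ go to the $a_i$ with $i\in S$, with attached paths $a_i'c_i$. The hubs of $y$ go to the $b_i$ with $i\notin S$, with attached paths $b_i'c_i$. The other $2p$ hubs go to the remaining $a_i$ and $b_i$, and every hub uses the two leaves at its image.

\emph{A copy of $T$ gives a common set.}
Since $T$ is connected, one of its color classes is mapped into the $6p$ black vertices. This must be the class of hubs and tips, and it occupies all of them. Each $c_i$ has degree two. Hence the hubs occupy the $a_i$ and $b_i$, and the tips occupy the $c_i$.

The only white vertex of degree more than $p$ is $z^*$, so it is the image of $z$. As $p\ge3$, each of $x$ and $y$ is mapped to some $x_S$ with $S\in\cA$ or to some $y_S$ with $S\in\cB$. Define the \emph{index set} of such a vertex to be $S$ in the first case and $[2p]\setminus S$ in the second.

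The tip at $c_i$ is attached to a hub at $a_i$ or $b_i$, and this is a hub of $x$ or $y$. So the two index sets cover $[2p]$. Both have size $p$, so they are complementary, and exactly one of them contains $1$. The two images are therefore $x_S$ and $y_S$ for one set $S$, which lies in $\cA\cap\cB$.

\emph{The cut.}
Bob simulates the vertices $b_i$, $b_i'$ and $y_S$, and the leaves at the $b_i$. Alice simulates the rest. The cut consists of the $4p$ edges $z^*b_i$ and $c_ib_i'$. We have $M=\Theta(4^p/\sqrt p)$, $n=\Theta(M)$ and $\log n=\Theta(p)$. By~\eqref{eq:cut}, the number of rounds is $\Omega(M/p^2)$. This is both $\Omega(2^{k/8}/k^{5/2})$ and $\Omega(n/\log^2n)$.
\end{proof}

\subsection{Colorful paths}

\begin{proof}[Proof of Proposition~\ref{prop:colorful}]
Write $k=2p+2$. Alice and Bob hold families $\cA$ and $\cB$ of $p$-element subsets of $[2p]$. Take adjacent vertices $a$ and $b$, with colors $2p+1$ and $2p+2$. For each $p$-element set $S\subseteq[2p]$, attach a path of $p$ new vertices to $a$ and another to $b$. The first path uses each color of $S$ once if $S\in\cA$, and otherwise only the color of $a$. The second uses each color of $[2p]\setminus S$ once if $S\in\cB$, and otherwise only the color of $b$.

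Every $k$-path in this tree consists of $a$, $b$ and one whole attached path on each side. It is colorful exactly when the two attached paths belong to the same set $S\in\cA\cap\cB$. The cut is the single edge $ab$, the universe has size $\binom{2p}{p}=\Theta(2^k/\sqrt k)$, and $\log n=\Theta(k)$. The bound follows from~\eqref{eq:cut}.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Can \textsc{$k$-Path} be solved in $k^{O(1)}$ rounds? Our induction pays a polynomial factor for each constant-factor gain in cycle length. Theorem~\ref{thm:sparsifier} also preserves more than the algorithm needs, namely the pairing of the ends and a lower bound on the length of each segment.

\item Which trees can be detected in $2^{o(k)}$ rounds? The tree in Theorem~\ref{thm:tree} has three vertices of degree $\Omega(k)$. Trees of bounded degree are a natural next case.

\item What is the complexity when the edges are oriented and the path must follow the orientation? The underlying graph may then contain long paths even in a negative instance, so neither stage of our algorithm applies.
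\end{enumerate}

\end{document}
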